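\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\b{\beta}
\def\s{\sigma}
\def\k{\kappa}
\def\l{\lambda}
\def\G{\Gamma}
\def\<{\langle}
\def\>{\rangle}
\def\tW{\tilde W}
\newcommand{\bG}{\mathbf G}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\I}{\breve{\mathcal I}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$X(\mu,b)$ for singular $\mu$]{Springer fibers and the dimension of $X(\mu,b)$ for singular $\mu$}
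\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Deligne-Lusztig varieties, Springer fibers}
\subjclass[2010]{20G25, 11G25, 20F55}

\begin{abstract}
He and Yu computed the dimension of the union $X(\mu,b)$ of affine Deligne-Lusztig varieties for superregular $\mu$, and Lusztig noticed that their answer contains the dimension of a Springer fiber. We show that this Springer fiber degenerates to fibers of $X(\mu,b)$ over the affine Grassmannian, and use it to extend the formula to many singular $\mu$. For very singular $\mu$ the formula fails. We find the correct one for the basic class and every even $\mu$, for the unramified unitary groups and the split groups of type $B_n$, $C_n$ and $D_{2k}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\bG$ be an unramified group over a nonarchimedean local field $F$, with Frobenius $\s$ and Iwahori subgroup $\I\subset\bG(\breve F)$. To $b\in\bG(\breve F)$, an element $w$ of the Iwahori-Weyl group and a dominant coweight $\mu$, Rapoport \cite{Ra} attached the varieties
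\[
X_w(b)=\{g\I;\ g^{-1}b\s(g)\in\I w\I\},\qquad X(\mu,b)=\bigsqcup_{w\in\Adm(\mu)}X_w(b).
\]
The second one governs the Newton strata of Shimura varieties and of moduli of shtukas at Iwahori level. Its counterpart $X_\mu(b)$ in the affine Grassmannian has a known dimension. The problem is therefore to find the excess $\dim X(\mu,b)-\dim X_\mu(b)$, and to understand where it comes from.

\subsection{Previous results}
For minuscule $\mu$, the basic Siegel case was studied in \cite{GY}, and the fully Hodge-Newton decomposable cases in \cite{GHN}. At the other extreme, He and Yu \cite{HY} treated superregular $\mu$ with $\mu\ge\nu_b+2\rho^\vee$. For split groups, and also when $\s=-w_0$, their excess is
\[
d(\bG)=\half\bigl(\ell(w_0)-\ell_R(w_0)\bigr),
\]
where $\ell_R$ is the reflection length. For split groups, Sadhukhan replaced superregular by regular in \cite{Sa1}, and considered more $b$ and parahoric levels in \cite{Sa2}. These results do not reach the walls of the Weyl chamber.

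The paper \cite{HY} ends with an observation of Lusztig. Let $u$ lie in the unipotent class that \cite{Lu11} attaches to the conjugacy class of $w_0$, and let $\CB_u$ be its Springer fiber. Then $d(\bG)=\dim\CB_u$. He and Yu ask whether this reflects a relation between the two kinds of varieties.

\subsection{Main result}
Call $\mu$ \emph{even} if $\<\mu,\a\>$ is even for every root $\a$. Such coweights fill a sublattice of finite index, and occur on every face of the Weyl chamber. We consider the adjoint groups below, and write coweights in the usual $n$ coordinates.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$\bG$ & $d_n=d(\bG)$ & $m(\l)$\\ \hline
unramified $PU_n$, $n\ge3$ & $\lfloor (n-1)^2/4\rfloor$ & largest multiplicity of an entry of $\l$\\ \hline
$SO_{2n+1}$, $PSp_{2n}$, $n\ge 2$ & $n(n-1)/2$ & number of zero entries of $\l$\\ \hline
split $PSO_{2n}$, $n\ge4$ even & $n(n-2)/2$ & number of zero entries of $\l$\\ \hline
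\end{tabular}
\end{center}
We define $d_r$ by the same expression for $r>0$, and put $d_r=0$ for $r\le0$.

\begin{theorem}[Theorem \ref{main}]\label{thmA}
Let $\bG$ be in the table and let $\mu$ be dominant and even. Then
\[
\dim X(\mu,1)=\max_{\l}\bigl(\<\l,\rho\>+d_n-d_{2m(\l)-n}\bigr),
\]
where $\l$ runs over the dominant even coweights with $\l\le\mu$.
\end{theorem}

So the excess is $d_n$ as long as $m(\mu)\le n/2$. Beyond this range it can be much smaller, and the maximum need not occur at $\l=\mu$. For $\mu=(2k,0,\dots,0)$ with $2k\ge n$, the three rows give the excess
\[
\lfloor n^2/8\rfloor,\qquad \lfloor n^2/3\rfloor,\qquad \lfloor n(n-1)/3\rfloor .
\]

The next two results answer the question of He and Yu.

\begin{theorem}[Theorems \ref{degen} and \ref{fiber}]\label{thmB}
Let $Z$ be the union of the Schubert varieties $X_x$ with $x\le w_0x$. Then $Z$ is a degeneration of $\CB_u$. If $\bG$ is split, $\mu-2\rho^\vee$ is dominant and $[b]\in B(\bG,\mu-2\rho^\vee)$, then $Z$ is the fiber of $X(\mu,b)$ over each point of a subset of $X_\mu(b)$ of full dimension.
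\end{theorem}

For a set $J$ of simple reflections, let $\CB_u^J$ be the union of those fibers of $\CB\to\CB_J$ that lie in $\CB_u$. Here $\CB_J$ is the partial flag variety of type $J$.

\begin{theorem}[Theorem \ref{sandwich}]\label{thmC}
Suppose that $\s=-w_0$. Let $\mu$ be any dominant coweight and let $J$ correspond to the simple roots $\a$ with $\<\mu,\a\>\le1$. For the basic $[b]\in B(\bG,\mu)$, and more generally for $\nu_b$ small compared with $\mu$,
\[
\dim\CB_u^J\le\dim X(\mu,b)-\dim X_\mu(b)\le\dim\CB_u .
\]
\end{theorem}

We do not obtain a formula for all $(\bG,\mu,b)$. See \S\ref{sec:open} for what is left open.

\subsection{Strategy}
The first ingredient is that the class of $u$ is spherical. By a theorem of Carnovale it meets only Bruhat cells of involutions. We can then follow the involution words of Richardson and Springer \cite{RS} from the open cell down to $\CB_u$. The model for Theorem \ref{degen} is Brion's degeneration of spherical orbit closures \cite{Br}. The link between involution words and inequalities such as $x\le w_0x$ is studied in \cite[\S4]{HMP}.

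The second ingredient is an upper bound for $\dim X_w(1)$ which, unlike the virtual dimension, sees how close $w$ is to the walls. It counts directions of hyperplanes, as do the bounds of Lusztig \cite{Lu85} and Guilhot \cite{Gu} for structure constants of Hecke algebras.

Finally, we draw an admissible element as a system of strands on a circle. The excess can be large only if many strands pass over one point. This in turn forces $\ell(w)$ to be small. Balancing the two effects gives Theorem \ref{thmA}.

\section{Preliminary}

\subsection{Notations}\label{sec:notation}
Throughout, $\bG$ is adjoint, absolutely simple and unramified. Let $\tW=X_*(T)\rtimes W_0$ be its Iwahori-Weyl group, $\fa$ the base alcove and $\Phi$ the set of roots. We write $\s=-w_0$ if $\s$ acts in this way on $X_*(T)$. Every simple type has such a form, and the groups in the table are of this kind. In mixed characteristic, varieties are understood up to perfection.

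For a set $J$ of simple reflections, $w_J$ is the longest element of $W_J$, and $W^J_0$ is the set of minimal representatives of $W_0/W_J$. The Demazure product is denoted by $*$. For dominant $\l$, let $J(\l)$ be the set of simple reflections fixing $\l$. If $x\in W_0$ and $v\in W_0^{J(\l)}$, then
\begin{equation}\label{len}
\ell(xt^\l v^{-1})=\ell(x)+\<\l,2\rho\>-\ell(v).
\end{equation}
Recall that $\Adm(\mu)=\{w;\ w\le t^{x(\mu)}\text{ for some }x\in W_0\}$. It contains $\Adm(\l)$ if $\l\le\mu$, that is, if $\mu-\l$ is a sum of positive coroots. By \eqref{len}, $xt^\l v^{-1}\in\Adm(\l)$ if $x\le v$. The converse also holds \cite[\S2]{HL}. For $w\in\Adm(\mu)$ we put
\[
c(w)=\<\mu,2\rho\>-\ell(w).
\]

\subsection{Known results on dimensions}\label{sec:known}
Let $B(\bG,\mu)$ be the set of neutrally acceptable classes and let $[b]\in B(\bG,\mu)$. We use four facts.

(a) $\dim X_\mu(b)=\<\mu-\nu_b,\rho\>-\half\mathrm{def}_{\bG}(b)$. See \cite{GHKR,Vi,Ha,Zh}.

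(b) $\dim X_{w_0t^\mu}(b)=\dim X_\mu(b)+\ell(w_0)$. See \cite[Theorem 10.1]{He14}, \cite[\S2]{He16}.

(c) Let $w=xt^\l v^{-1}$ be as in \eqref{len} and $\eta_\s(w)=\s^{-1}(v)^{-1}x$. Then
$\dim X_w(b)\le\half(\ell(w)+\ell(\eta_\s(w))-\mathrm{def}_{\bG}(b))-\<\nu_b,\rho\>$. See \cite[Theorem 2.30]{He16}.

(d) If $w=y^{-1}w'\s(y)$ and $\ell(w)=\ell(w')+2\ell(y)$, then $\dim X_w(b)\ge\dim X_{w'}(b)+\ell(y)$. This is Deligne-Lusztig reduction \cite[Corollary 2.5.3]{GH}, applied along a reduced expression of $y$.

The reflection length argument of \cite[\S5.2]{HY} needs no regularity.

\begin{proposition}\label{universal}
If $\bG$ is split or $\s=-w_0$, then $\dim X(\mu,b)\le\dim X_\mu(b)+d(\bG)$ for all dominant $\mu$ and all $[b]\in B(\bG,\mu)$.
\end{proposition}

\begin{proof}
Let $w=xt^\l v^{-1}\in\Adm(\mu)$ and $\eta=\eta_\s(w)$. A chain of $c(w)$ covers joins $w$ to a translation, so $\ell_R(xv^{-1})\le c(w)$. In the split case $\eta$ is conjugate to $xv^{-1}$. If $\s=-w_0$, then $w_0\eta$ is conjugate to $w_0xv^{-1}$. In both cases
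\[
\ell_R(w_0)\le\ell_R(w_0\eta)+\ell_R(xv^{-1})\le\ell(w_0)-\ell(\eta)+c(w).
\]
Now use (a) and (c).
\end{proof}

\section{Springer fibers and Schubert varieties}

\subsection{Limits}
Let $H$ be the adjoint group with root system $\Phi$ over an algebraically closed field whose characteristic is zero, or odd and good. Let $B,B^-$ be opposite Borel subgroups and $\CB=H/B$. Let $X_x$ and $X^x$ be the closures of $BxB/B$ and $B^-xB/B$. We write $\pos$ for relative position, so that $X^x=\{B';\ \pos(B^-,B')\le w_0x\}$. For $g\in H$, let $\CB_g$ be its fixed point set, and let $\CB_g^J$ be the union of the fibers of $\CB\to\CB_J$ contained in $\CB_g$. Put
\[
\CZ=\{x\in W_0;\ x\le w_0x\},\qquad Z=\bigcup_{x\in\CZ}X_x .
\]
The set $\CZ$ is closed under going down in the Bruhat order. Since $v*v'=w_0$ if and only if $v^{-1}w_0\le v'$, we have
\begin{equation}\label{dem}
x\in\CZ\iff (w_0x)*(w_0x)^{-1}=w_0 .
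\end{equation}

For a closed subset $Y\subset\CB$, let $\lim Y$ be the fiber at $t=\infty$ of the closure of the family $\rho^\vee(t)Y$. If $Y$ is irreducible, then $\lim Y$ is the support of an effective cycle rationally equivalent to $Y$. The graph of $\rho^\vee(t)$ degenerates to $\bigcup_xX^x\times X_x$ \cite{BP}. Hence $\lim Y$ lies in the union of those $X_x$ for which $Y\cap X^x\ne\emptyset$.

\begin{lemma}\label{limit}
Suppose that $\pos(B^-,gB^-)=w_0$.
\begin{enumerate}
\item If $\CB_g\cap X^x\ne\emptyset$, then $x\in\CZ$. In particular $\lim\CB_g\subset Z$.
\item If $\CB_g^J\neq\emptyset$, there is $x\in\CZ$, maximal in $xW_J$, with $\ell(x)\ge\dim\CB_g^J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B'\in\CB_g\cap X^x$ and $v=w_0x$. Then $\pos(gB^-,B')=\pos(B^-,B')\le v$. So $w_0\le v*v^{-1}$, and \eqref{dem} applies.

(2) The set $\lim\CB_g^J$ is a union of fibers of $\CB\to\CB_J$, has the dimension of $\CB_g^J$, and lies in $Z$. A dense part of each fiber lies in a cell $BxB/B$ with $x$ maximal in $xW_J$. For a fiber inside $Z$, this $x$ is in $\CZ$.
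\end{proof}

\subsection{Spherical classes}
A conjugacy class of $H$ is spherical if $B$ has a dense orbit on it. Such a class meets $BwB$ only if $w^2=1$ \cite[Theorem 1]{Ca}. A class that meets $BwB$ and has dimension $\ell(w)+\ell_R(w)$ is spherical \cite{CCC} (see also the introduction of \cite{Ca}).

By its definition in \cite{Lu11}, the class of $u$ meets $BwB$ for $w$ of minimal length in the conjugacy class of $w_0$. It then meets $BwB$ for all conjugates $w$ of $w_0$ \cite{EG}. As $\dim\CB_u=d(\bG)$ \cite[\S6.1]{HY}, its dimension is $\ell(w_0)+\ell_R(w_0)$. So the following theorem applies to it.

\begin{theorem}\label{degen}
The variety $Z$ has pure dimension $d(\bG)$. If $C$ is a spherical class meeting $Bw_0B$, then $\lim\CB_g=Z$ for general $g\in C$.
\end{theorem}

\begin{proof}
Put $d=d(\bG)$. For general $g$ we have $\pos(B^-,gB^-)=w_0$, and by Kleiman's theorem the components of $\CB_g$ meet every $X^x$ properly. Let $x\in\CZ$. We show that

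(a) $\ell(x)\le d$, and there is $x'\ge x$ with $\ell(x')\ge d$ and $\CB_g\cap X^{x'}\ne\emptyset$.

Take a reduced word $s_1\cdots s_p$ for $v=w_0x$. Put $z_{p+1}=1$ and $z_j=s_j*z_{j+1}*s_j$. These are involutions, and $z_1=w_0$ by \eqref{dem}. Delete the letters with $z_j=z_{j+1}$ and renumber, so that now $p\le\ell(v)$. Each remaining step is of one of two kinds.
\begin{enumerate}
\item[(i)] $z_j=s_jz_{j+1}s_j$ and $\ell(z_j)=\ell(z_{j+1})+2$.
\item[(ii)] $z_j=s_jz_{j+1}=z_{j+1}s_j$ and $\ell(z_j)=\ell(z_{j+1})+1$.
\end{enumerate}
The dimension of the $(-1)$-eigenspace is unchanged in (i) and grows by one in (ii). So there are $\ell_R(w_0)$ steps of kind (ii), and $p=\ell(w_0)-d$. This gives $\ell(x)\le d$.

Next we find $B_1=B^-,B_2,\dots,B_{p+1}$ with $\pos(B_j,gB_j)=z_j$, where $B_{j+1}$ lies on the line $\Lambda$ of type $s_j$ through $B_j$. In case (i), take $B_{j+1}\in\Lambda$ with $\pos(B_{j+1},gB_j)=z_{j+1}s_j$. Then $\pos(B_{j+1},gB_{j+1})$ is $z_{j+1}$ or $z_{j+1}s_j$. The latter is not an involution, so it is excluded. In case (ii), the pairs in position $z_{j+1}$ form the graph of an isomorphism $\Lambda\to g\Lambda$. Its composite with $g^{-1}$ has a fixed point, which we take as $B_{j+1}$.

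Now $B_{p+1}\in\CB_g$, and $v'=\pos(B^-,B_{p+1})$ is a subword of $s_1\cdots s_p$. So $x'=w_0v'$ is as required in (a).

By Lemma \ref{limit}, $x'\in\CZ$. Thus every maximal $x\in\CZ$ has length $d$, and $X^x$ meets $\CB_g$. Also $\dim\CB_g\le\dim Z=d$. By properness, some $d$-dimensional component $Y$ of $\CB_g$ has positive intersection number with $X^x$. The limit cycle of $Y$ is a combination of components of $Z$, so it involves $X_x$.
\end{proof}

In particular we recover, without case analysis, the value of $\max\{\ell(x);x\le xw_0\}$ found in \cite[Theorem 5.1]{HY}.

\section{Springer fibers and $X(\mu,b)$}

\subsection{A lower bound}

\begin{proposition}\label{lower}
Suppose that $\s=-w_0$. Let $\k$ be dominant, $M\subset J(\k)$, $v\in W_0^{J(\k)}$ and $x=w_0vw_M$. Assume that $x\le v$.
\begin{enumerate}
\item We have $\dim X(2\k,1)\ge\<2\k,\rho\>+\ell(x)$.
\item Let $M=\emptyset$, let $\chi$ be dominant and $\mu=2\k+\chi$. If $[b]\in B(\bG,\chi)$, then $\dim X(\mu,b)\ge\dim X_\mu(b)+\ell(x)$.
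\end{enumerate}
\end{proposition}

\begin{proof}
In (1) put $\chi=0$, $\mu=2\k$ and $b=1$. Let
\[
w=xt^\mu v^{-1}\in\Adm(\mu),\qquad w'=w_0w_Mt^\chi,\qquad y=w_0t^{-\k}v^{-1}w_0 .
\]
Then $\s(y)=t^\k v^{-1}$ and $y^{-1}w'\s(y)=w$. We have $\ell(y)=\<2\k,\rho\>-\ell(v)$ and $\ell(x)+\ell(v)=\ell(w_0w_M)$. So \eqref{len} gives $\ell(w)=\ell(w')+2\ell(y)$, and \S\ref{sec:known}(d) applies. In (1), $X_{w'}(1)$ contains a classical Deligne-Lusztig variety of dimension $\ell(w_0w_M)$. In (2), use \S\ref{sec:known}(a), (b).
\end{proof}

\subsection{Fibers over the affine Grassmannian}

\begin{theorem}\label{fiber}
Let $\bG$ be split. Suppose that $\chi=\mu-2\rho^\vee$ is dominant and $[b]\in B(\bG,\chi)$. Let $X'\subset X_\mu(b)$ be the image of $X_{t^\mu w_0}(b)$. Then $\dim X'=\dim X_\mu(b)$, and the fiber of $X(\mu,b)$ over each point of $X'$ is isomorphic to $Z$, taken over the residue field of $\breve F$. The union of these fibers has the dimension of $X(\mu,b)$.
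\end{theorem}

\begin{proof}
Let $g\I\in X_{t^\mu w_0}(b)$, $x\in W_0$ and $g'\in g\I x\I$. By \eqref{len}, lengths add in $x^{-1}\cdot t^\mu w_0\cdot x$. So $g'\I\in X_{x^{-1}t^\mu w_0x}(b)$. This element is admissible exactly when $x^{-1}\le x^{-1}w_0$, that is, when $x\in\CZ$. This identifies the fiber, and shows that $X_{t^\mu w_0}(b)\to X'$ is bijective.

Apply \S\ref{sec:known}(b), (d) with $y=t^{\rho^\vee}w_0$ and $w'=w_0t^\chi$. We get $\dim X_{t^\mu w_0}(b)\ge\dim X_\mu(b)$. The last claim follows from Theorem \ref{degen} and Proposition \ref{universal}.
\end{proof}

\subsection{Singular coweights}
Here we take $H$ over $\mathbb C$.

\begin{theorem}\label{sandwich}
Suppose that $\s=-w_0$. Let $\mu$ be dominant and let $J$ correspond to the simple roots $\a$ with $\<\mu,\a\>\le1$. Let $\k$ be the sum of the fundamental coweights outside $J$ and let $[b]\in B(\bG,\mu-2\k)$. If the class of $g\in H$ meets $Bw_0B$, then
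\[
\dim\CB_g^J\le\dim X(\mu,b)-\dim X_\mu(b)\le\dim\CB_u .
\]
\end{theorem}

\begin{proof}
We may assume that $\CB^J_g\neq\emptyset$ and $\pos(B^-,gB^-)=w_0$. Take $x$ from Lemma \ref{limit}(2) and apply Proposition \ref{lower}(2) to $v=w_0x$. The upper bound is Proposition \ref{universal}.
\end{proof}

\begin{remark}\label{examples}
Since $2\k\equiv\k-\s(\k)$ modulo coroots, the basic class of $B(\bG,\mu)$ is always allowed. The two bounds agree in the following cases.

(1) Let $\bG=PU_n$. Then $u$ has $\lfloor n/2\rfloor$ Jordan blocks of size two, and $\CB_u^J$ is the preimage of a Spaltenstein variety. By \cite{Sp} it has the dimension of $\CB_u$ if the block sizes of $J$ are dominated by the transpose of the Jordan type. This means that all blocks of $J$ have size at most $\lceil n/2\rceil$.

(2) Let $\bG$ be of type $E_8$, and suppose that $\<\mu,\a_i\>\ge2$ for a single $i\in\{1,2,5,6\}$, in Bourbaki's labelling. The norm of $\omega_i^\vee$ is divisible by $4$, so $g=\omega_i^\vee(-1)$ has centralizer of type $D_8$ and is conjugate to a lift of $w_0$. The flag variety of this centralizer lies in $\CB_g^J$ and has dimension $56=d(\bG)$.
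\end{remark}

\section{An upper bound for $\dim X_w(1)$}

For alcoves $\fc,\fc'$, let $\Sigma(\fc,\fc')$ be the set of roots $\a$ such that $\a(\fc)<k<\a(\fc')$ for some $k\in\BZ$. This set is \emph{closed}: it contains every root that is a sum of two of its members. Put $\Sigma(w)=\Sigma(\fa,w\fa)$.

\begin{proposition}\label{folds}
Let $w\in\tW$ and let $\eta$ be the linear part of $w\s$, acting on $\Phi$. Let $\Sigma\supset\Sigma(w)$ be a closed set of roots with $\Sigma\cap-\Sigma=\emptyset$. Then
\[
2\dim X_w(1)\le\ell(w)+|\Sigma\smallsetminus\eta^{-1}\Sigma| .
\]
In particular $2\dim X_w(1)\le\ell(w)+|\Sigma(w)|$.
\end{proposition}

\begin{proof}
Let $y\in\tW$. For $i\in\I$, the point $iy\I$ lies in $X_w(1)$ if and only if $i^{-1}\s(i)\s(y)\in y\I w\I$. The Lang map is surjective with finite fibers on each congruence quotient of $\I$. Hence $X_w(1)\cap\I y\I/\I$ has the same dimension as $(\I\s(y)\I\cap y\I w\I)/\I$.

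Write $w=s_1\cdots s_l\tau$ with $l=\ell(w)$ and $\ell(\tau)=0$. The points of $y\I w\I/\I$ correspond to the minimal galleries of type $(s_1,\dots,s_l)$ starting at $y\I$. Let $y_j$ index the $\I$-orbit of the $j$-th chamber. If $y_{j-1}s_j>y_{j-1}$, then an affine line of choices gives $y_j=y_{j-1}s_j$. Otherwise one choice gives $y_j=y_{j-1}s_j$, and the others give $y_j=y_{j-1}$, which we call a fold. Since $\ell(y_l)=\ell(y_0)$, there are as many ascents as descents. So a sequence $(y_j)$ with $f$ folds contributes a piece of dimension $\half(l+f)$.

Put $\fa_j=s_1\cdots s_j\fa$, $\fc_j=s_1\cdots s_jy_j^{-1}\fa$ and $\Sigma_j=\Sigma(\fa_j,\fc_j)$. The step from $\fa_{j-1}$ to $\fa_j$ crosses one wall, in the direction of some $\a\in\Sigma(w)$. If it is not a fold, then $\fc_j=\fc_{j-1}$ and hence $\Sigma\cap\Sigma_j\subset\Sigma\cap\Sigma_{j-1}$.

Suppose it is a fold. Then the wall separates $\fa_{j-1}$ from $\fc_{j-1}$, and both alcoves are reflected in it. So $\a\in\Sigma\cap\Sigma_{j-1}$ and $\Sigma_j=s_\a\Sigma_{j-1}$. Consider an orbit $\{\b,\b+k\a\}\ne\{\pm\a\}$ of $s_\a$, with $k>0$. If one of the closed sets $\Sigma,\Sigma_{j-1}$ contains $\b$, then it contains $\b+k\a$. So this orbit contributes no more to $\Sigma\cap\Sigma_j$ than to $\Sigma\cap\Sigma_{j-1}$. The orbit $\{\pm\a\}$ contributes one less.

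Therefore $f\le|\Sigma\cap\Sigma_0|-|\Sigma\cap\Sigma_l|$. Finally $w\s$ maps $(\fa_0,\fc_0)$ to $(\fa_l,\fc_l)$, so $\Sigma_l=\eta\Sigma_0$. This gives $f\le|\Sigma\smallsetminus\eta^{-1}\Sigma|$.
\end{proof}

\section{Strands and admissible sets}

\subsection{Diagrams}
Fix a period $l$. A \emph{strand} is a pair $(s,e)\in\BZ^2$ modulo $(l,l)$, with start $s$ and end $e$. It is \emph{positive} if $e>s$, \emph{negative} if $e<s$, \emph{long} if $|e-s|\ge l$, and \emph{closed} if $e\equiv s\bmod l$. A \emph{diagram} is a set of strands with distinct starts modulo $l$ and distinct ends modulo $l$. It is \emph{complete} if it has $l$ strands. We number the strands so that $e_j-s_j$ weakly decreases. For $i<j$ put
\[
n_{ij}=\lfloor(e_i-e_j)/l\rfloor-\lfloor(s_i-s_j)/l\rfloor\ge0 .
\]
The two strands \emph{cross} if $n_{ij}>0$.

The integer points of the circle $\mathbb R/l\BZ$ are called \emph{dots}, and the points of $\BZ+\half$ are called \emph{cuts}. For a cut $y$ put
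\[
f_j(y)=\lfloor(e_j-y)/l\rfloor-\lfloor(s_j-y)/l\rfloor,\quad F_j=f_1+\dots+f_j,\quad P=\sum\nolimits_j\max(f_j,0).
\]
Thus $f_j(y)$ counts with sign how often the strand passes over $y$. It is constant for a closed strand. Otherwise it rises by one at $s_j$ and falls by one at $e_j$.

A complete diagram is \emph{bounded by} a dominant $\omega\in\BZ^l$ if each vector $(f_j(y))_j$ lies in the convex hull of the permutations of $\omega$. We then put
\[
R_j=\omega_1+\dots+\omega_j-F_j\ge0,\qquad\delta_j=\min R_j,\qquad c_j=E_j[R_{j-1}+R_j],
\]
where $E_j$ is the average over the four cuts $s_j\pm\half$, $e_j\pm\half$.

\begin{lemma}\label{length}
We have $\sum_{i<j}(\omega_i-\omega_j)-\sum_{i<j}n_{ij}=\sum_jc_j$. Moreover $c_j\ge\delta_{j-1}+\delta_j$, and $c_j\ge\delta_{j-1}+\delta_j+\half$ if strand $j$ is not closed.
\end{lemma}

\begin{proof}
Using $\lfloor-z\rfloor=-\lfloor z\rfloor-1$ for $z\notin\BZ$, one finds
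\[
n_{ij}=f_i(s_j\pm\half)-f_j(e_i\mp\half)=f_i(e_j\pm\half)-f_j(s_i\mp\half).
\]
So $n_{ij}=E_j[f_i]-E_i[f_j]$, and $\sum n_{ij}=\sum_jE_j[F_{j-1}+F_j-F_l]$. This gives the equality. If strand $j$ is not closed, each of its two dots is shared with a strand $i\ne j$. At that dot $R_{j-1}$ jumps if $i<j$, and $R_j$ jumps if $i>j$. Each jump adds at least $\frac14$ to $c_j$.
\end{proof}

\subsection{The number of crossing pairs}
For $0\le r\le n$ put
\[
\phi_n(r)=\tbinom n2-\tbinom{n-r}2=rn-\half r(r+1).
\]
A diagram of even period is \emph{symmetric} if it is stable under the mirror $(s,e)\mapsto(1-s,1-e)$. The mirror fixes two cuts $o=\half$ and $o'=\half(l+1)$. For a symmetric diagram, let $\xi'$ be the number of mirror pairs that cross, and let $2\xi$ be the number of other crossing pairs.

\begin{lemma}\label{cross}
\begin{enumerate}
\item Suppose a diagram has $n$ strands, and at each cut at most $p$ of the $f_j$ are positive and at most $q$ are negative, where $p+q\le n$. Then at most $\phi_n(p+q)$ pairs cross.
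\item Suppose a symmetric diagram has $2n$ strands, and at each cut at most $h\le n$ of the $f_j$ are positive. Then $\xi\le2\phi_n(h)$ and $\xi+\xi'\le2\phi_n(h)+h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $n$. Removing a long strand lowers $p$ or $q$ by one and destroys at most $n-1$ crossing pairs. As $\phi_n(r)=n-1+\phi_{n-1}(r-1)$, we may assume that no strand is long. Then $|f_j|\le1$.

Relabel the set of all starts, and the set of all ends, by increasing bijections with $\BZ$. We get a complete diagram $i\mapsto\pi(i)$ of period $n$ with the same crossing pairs. Put
\[
U(k,k')=\#\{i\le k;\ \pi(i)>k'\},\qquad V(k,k')=\#\{i>k;\ \pi(i)\le k'\}.
\]
After shifting the labels of the ends, $U(k,k')-V(k,k')=k-k'+p-q$. For each $k$, a cut of the old diagram provides $k'$ with $U(k,k')\le p$ and $V(k,k')\le q$. If $k'\le k$ then $U(k,k)\le p$, and if $k'\ge k$ then $V(k,k)\le q$. These two inequalities are equivalent. So the new diagram again satisfies the hypothesis, and $P\le p$.

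Lower $p$ and $q$ by the same amount until $\max P=p$. As before we may assume that the new diagram has no long strand. It is then bounded by $(1^p,0,\dots,0,(-1)^q)$, and at least $p+q$ strands are not closed. Lemma \ref{length} gives
\[
\sum n_{ij}\le p(n-p)+q(n-q)-\half(p+q)\le\phi_n(p+q).
\]

(2) Argue in the same way with $p=q=h$, removing long strands in mirror pairs and relabelling compatibly with the mirror. A removal lowers $\xi$ by at most $2(n-1)$ and $\xi'$ by at most one. We reduce to a complete symmetric diagram without long strands and with $P(y)=h$ for some $y$. Let $k$ be the number of positive strands and $k'=P(o)+P(o')$. The mirror pairs contribute $k'$ to $\sum n_{ij}$. So Lemma \ref{length} gives
\[
2\xi+k'\le2h(2n-h)-k,\quad\text{that is,}\quad \xi\le2\phi_n(h)+h-\half(k+k').
\]
Clearly $k,k'\ge\xi'$. Also $P(1-y)=P(y)=h$, and a strand passing over both $y$ and $1-y$ passes over $o$ or $o'$. Hence $k+k'\ge2h$.
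\end{proof}

\subsection{The diagram of an admissible element}\label{sec:diagram}
In the rest of this section, $\bG$ is in the table, $\mu$ is even, $m(\mu)>n/2$ and $w\in\Adm(\mu)$. In the unitary case we lift $\mu$ to $\BZ^n$ so that its most frequent entry is $0$, and lift $w$ accordingly. In all cases the entries of $\mu$ are even integers.

In the unitary case, put $l=n$ and $\omega=\mu$. Choose $p\in\fa$ such that the $np_i$ are integers, distinct modulo $n$. The diagram of $w$ consists of the strands $(np_i,n(wp)_i)$.

In the other cases, put $l=2n$ and $\omega=(\mu_1,\dots,\mu_n,-\mu_n,\dots,-\mu_1)$. Choose $p\in\fa$ whose coordinates are $\frac1{4n},\frac3{4n},\dots,\frac{2n-1}{4n}$ up to order and sign. Each of the $2n$ signed coordinate functions $\epsilon$ gives a strand $(2n\epsilon(p)+\half,\,2n\epsilon(wp)+\half)$. This diagram is symmetric, and we number it so that $j$ and $2n+1-j$ are mirror images.

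Let $\epsilon_j$ be the function giving strand $j$. Then $n_{ij}$ counts the hyperplanes $\epsilon_i-\epsilon_j\in\BZ$ between $p$ and $wp$.

The diagram is bounded by $\omega$, as in \cite{KR}. Indeed, this is clear for the translations $t^{x(\mu)}$. Going down by a reflection exchanges the ends of two crossing strands (and of their mirror images). This replaces $f_i(y),f_j(y)$ by two numbers between them with the same sum.

\subsection{Many strands over one cut}\label{sec:h}
Let $A$ be the number of positive entries of $\mu$, let $L$ be their sum, and let $L_j$ be the sum of those after the $j$-th. Let $h$ be the largest number of $f_j$ that are positive at one cut, and fix such a cut $y$. Then $h\le\min(L,n)$. Put
\[
a=\max(A,\lfloor h/2\rfloor),\qquad \G(h)=\sum_{1\le j<\lfloor h/2\rfloor}\max(0,\,h-2j-L_j).
\]
Note that $a\le n/2$ and $\mu_1+\dots+\mu_a=L$. Call the strands $1,\dots,a$ \emph{outer}, and let $k$ be the number of closed outer strands. Fix a cut $y'$ where $F_a$ is maximal. Let $I$ be the arc from $y'$ forward to $y$ (empty if $y'=y$), and let $I'$ be the complementary arc. An endpoint of a non-closed outer strand is \emph{bad} if it is a start in $I$ or an end in $I'$. Let $\b$ be the number of bad endpoints.

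\begin{lemma}\label{delta}
We have $\sum_{j<a}\delta_j\ge\G(h)$ and $\delta_a\ge h-2a+k+\b+L-P(y)$.
\end{lemma}

\begin{proof}
We have $F_j(y)\le P(y)-(h-j)$ and $P(y)\le L$. Each $f_i$ varies by at most one, so $F_j\le L-h+2j$ everywhere. This gives the first claim. For a non-closed outer strand, $f_j(y')-f_j(y)$ is one minus its number of bad endpoints. So $F_a(y')=F_a(y)+a-k-\b$, which gives the second.
\end{proof}

The function $\G$ is nondecreasing, and $\G(h)=0$ for $h\le2A$. Since the $L_j$ are even,
\begin{equation}\label{odd}
2\G(2i+1)=\G(2i)+\G(2i+2)-2\qquad(A\le i<L/2).
\end{equation}
For $A\le i\le\min(L,n)/2$, lower the $j$-th partial sum of $\mu$ to $\min(L-L_j,\,L-2i+2j)$ for each $j<i$. A minimum of concave functions is concave. So we obtain

(a) a dominant even $\l\le\mu$ with exactly $i$ positive entries, the same negative entries as $\mu$, and $\<\mu-\l,\rho\>=\G(2i)$.

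\subsection{Unitary groups}\label{sec:unitary}
Define $C(h)=h-A$ for $h\le2A$. For $i\ge A$ put $C(2i)=2\G(2i)+i$ and $C(2i+1)=2\G(2i+1)+i+2$. We attach the subscript $+$ to $A,L,h,a,\G,C$. We attach the subscript $-$ to their analogues for negative entries and negative strands, obtained by reflecting the circle.

\begin{proposition}\label{boundU}
We have $h_++h_-\le n$ and
\[
2\dim X_w(1)-\<\mu,2\rho\>\le\phi_n(h_++h_-)-C_+(h_+)-C_-(h_-).
\]
\end{proposition}

\begin{proof}
No strand is both positive and negative, so $h_++h_-\le n$ and $a_++a_-<n$. By Proposition \ref{folds} and Lemma \ref{cross}(1), it suffices to show that $c(w)\ge C_+(h_+)+C_-(h_-)$. By Lemma \ref{length}, $c(w)$ is at least $2\sum\delta_j$ plus half the number of non-closed strands. We assign $\delta_1,\dots,\delta_{a_+}$ and the positive strands to the sign $+$, and likewise for $-$. By symmetry we treat $+$ and drop the subscript.

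Let $k'$ be the number of closed positive strands that are not outer. They have $f_j\ge1$ everywhere, so $\delta_a\ge k'$. Put $K=k+k'$. By Lemma \ref{delta}, $2\delta_a\ge h-2a+K$, and the part assigned to $+$ is at least
\[
2\G(h)+2\delta_a+\half(h-K).
\]
If $h\le2a$, use $2\delta_a\ge\half(h-2a+K)$ to bound this below by $2\G(h)+h-a=C(h)$. If $h=2a+1$, then also $\delta_a\ge1$, so $2\delta_a\ge1+\half(1+K)$. We again get $C(h)$.
\end{proof}

\subsection{Orthogonal and symplectic groups}
Put $\theta=1$ in types $B$ and $C$, and $\theta=0$ in type $D$. Here $P=F_n$ and $R_n=L-P$, and these functions are invariant under the mirror. Call a dot a \emph{turn} if it joins a positive and a negative strand. The turns are the dots where $R_n$ jumps. The \emph{level} of a turn is the smaller of the two adjacent values of $R_n$. The number of turns is $2\tau$, where $\tau$ is the number of sign changes of the linear part of $w$ in the basis $\epsilon_1,\dots,\epsilon_n$.

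\begin{lemma}\label{cost}
We have $c(w)\ge2\G(h)+\frac32h-3a+\tau$.
\end{lemma}

\begin{proof}
The mirror pairs contribute $P(o)+P(o')$ to $\sum n_{ij}$. The two terms count hyperplanes $\epsilon_j\in\BZ$ and $\epsilon_j\in\BZ+\half$. Let $O$ be the set of those cuts among $o,o'$ whose hyperplanes are not walls for $\bG$. So $O$ is $\{o'\}$, $\emptyset$, $\{o,o'\}$ in types $B$, $C$, $D$. Every other wall between $p$ and $wp$ is counted twice in $\sum n_{ij}$. Since $c_j=c_{2n+1-j}$ and $R_n\ge0$, Lemma \ref{length} gives
\[
c(w)\ge\sum_{j\le n}c_j-\half\sum_{z\in O}R_n(z).
\]
For $z\in O$, the reflections of $\bG$ preserve the parity of $P(z)$. So $R_n(z)$ is even.

The outer strands give $\sum_{j\le a}c_j\ge2\G(h)+\delta_a+\half(a-k)$. Call the other positive strands \emph{inner}. There are at least $h-a$ of them. For an inner strand, $R_{j-1}+R_j\ge2R_n+f_j$ and $E_j[f_j]\ge\half$. So $c_j$ is at least $\half$, plus $\half+r$ for each of its endpoints that is a turn of level $r$. At least $2\tau-2a$ turns lie on inner strands. Let $\Lambda$ be the sum of their levels. Adding up and using Lemma \ref{delta}, we get
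\[
\sum_{j\le n}c_j\ge2\G(h)+\tfrac32h-3a+\tau+\bigl(R_n(y)+\b+\Lambda\bigr).
\]
It remains to show that

(a) $R_n(y)+\b+\Lambda\ge\half\sum_{z\in O}R_n(z)$.

Put $r_0=R_n(y)$, and give $\half r_0$ to each $z\in O$. This suffices unless $r_1=R_n(z)>r_0$. In that case walk from $z$ until we first reach $y$ or $1-y$. We walk forward if $z\in I$ or $z=y'$, and backward otherwise. For each $r$ with $r_0\le r<r_1$, we pass a turn where $R_n$ drops from $r+1$ to $r$. It is a start in $I$ or an end in $I'$ of a positive strand. So it is bad or lies on an inner strand, and adds at least $\min(1,r)$ to $\b+\Lambda$. The walks from $o$ and $o'$ are disjoint, since $y$ and $1-y$ separate these cuts. Finally
\[
\half r_0+\sum_{r_0\le r<r_1}\min(1,r)\ge\half r_1 .
\]
This is clear if $r_0\ge1$. If $r_0=0$, it holds because $r_1$ is even, hence at least $2$. This proves (a).
\end{proof}

\begin{proposition}\label{boundO}
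Put $\Psi(h)=2\phi_n(h)+\theta h-2\G(h)-\frac52h+3a$. Then $2\dim X_w(1)-\<\mu,2\rho\>$ is at most $\Psi(h)$ if $h<n$, and at most $\Psi(n)+1$ if $h=n$.
\end{proposition}

\begin{proof}
In types $D$ and $C$, $|\Sigma(w)|$ equals $\xi$ and $\xi+\xi'$. In type $B$ it equals $\xi+\#\{j;\ f_j(o)>0\}\le\xi+h$. So $|\Sigma(w)|\le2\phi_n(h)+\theta h$ by Lemma \ref{cross}(2). If $\tau\ge h$, we conclude by Proposition \ref{folds} and Lemma \ref{cost}.

Suppose that $\tau<h$. Let $\mathcal N$ be the set of roots of the form $\epsilon_i+\epsilon_j$, $\epsilon_i$ or $2\epsilon_i$ with $i,j\le n$. The set $\Sigma=\Sigma(w)\cup\mathcal N$ is closed and lies in a positive system. Lemma \ref{cross}(1), for the strands $1,\dots,n$ and $(p,q)=(h,0)$, gives $|\Sigma\smallsetminus\mathcal N|\le\phi_n(h)$. The linear part of $w$ moves $\phi_n(\tau)+\theta\tau$ roots out of $\mathcal N$. By Proposition \ref{folds} and Lemma \ref{cost},
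\[
2\dim X_w(1)-\<\mu,2\rho\>\le\phi_n(h)+\bigl(\phi_n(\tau)+\theta\tau-\tau\bigr)-2\G(h)-\tfrac32h+3a .
\]
When $\tau$ is replaced by $\tau+1$, the bracket grows by $n-\tau-2+\theta$. This is at least $0$ for $\tau\le n-2$ and at least $-1$ for $\tau=n-1$. Raising $\tau$ to $h$ gives the claim.
\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Let $\bG$ be an unramified $PU_n$, or split of type $B_n$ or $C_n$, or split of type $D_n$ with $n$ even. Let $\mu$ be dominant and even. Then
\[
\dim X(\mu,1)=\max\bigl\{\<\l,\rho\>+d_n-d_{2m(\l)-n};\ \l\le\mu\text{ dominant and even}\bigr\}.
\]
\end{theorem}

We write the right hand side as $\<\mu,\rho\>+e$. Both $\<\mu,\rho\>$ and $e$ are integers.

\subsection{Explicit construction}
Let $\l=2\k$ be dominant and even, and put $m=m(\l)$. As $X(\l,1)\subset X(\mu,1)$ for $\l\le\mu$, the inequality $\ge$ follows from

(a) $\dim X(\l,1)\ge\<\l,\rho\>+d_n-d_{2m-n}$.

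We use Proposition \ref{lower}(1). Recall that there $\ell(x)+\ell(v)=\ell(w_0)-\ell(w_M)$.

\subsubsection{Unitary groups}
If $m\le n/2$, then (a) follows from Theorem \ref{sandwich} and Remark \ref{examples}(1). Otherwise let $\l$ have $i$ entries above and $j$ entries below its most frequent one, and put $K=i+j=n-m$. Let $W_M$ permute the positions $2i+1,\dots,n-2j$. In one-line notation, take
\[
v=(n-i+1,\dots,n;\ 1,\dots,i;\ K+1,\dots,n-K;\ n-K+1,\dots,n-i;\ i+1,\dots,K).
\]
Then $v\in W_0^{J(\k)}$ and $M\subset J(\k)$. The element $x=w_0vw_M$ arises from $v$ by reversing the first $2i$ entries and the last $2j$ entries. Each of the $K$ transpositions involved goes down, so $x\le v$. Also $\ell(v)-\ell(x)=i^2-i(i-1)+j^2-j(j-1)=K$. Therefore
\[
\ell(x)=\half(\phi_n(2K)-K)=K(n-1-K)=d_n-d_{n-2K}.
\]

\subsubsection{Orthogonal and symplectic groups}
In type $D$ we may assume that $\l_n\ge0$. We specify $v$ by a regular vector $\zeta$ with $v\zeta$ dominant. Then $x$ corresponds to $-w_M\zeta$. Reflecting a vector in a positive root on which it is positive goes up in the Bruhat order. Put $k=\min(m,n-m)$ and $q=n-2k$, and choose real numbers
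\[
0<z_1<\dots<z_q<r_1'<r_1<\dots<r_k'<r_k .
\]
If $m\ge n/2$, let $W_M$ be the Weyl group of the last $q$ coordinates and
\[
\zeta=(-r_1,\dots,-r_k,\ r_k',\dots,r_1',\ z_q,\dots,z_1).
\]
If $m<n/2$, let $M=\emptyset$ in types $B,C$ and $M=\{s_1,s_3,\dots,s_{q-1}\}$ in type $D$, and
\[
\zeta=(-z_1,\dots,-z_q,\ -r_1,\dots,-r_k,\ r_k',\dots,r_1').
\]
In both cases $v\in W_0^{J(\k)}$. We pass from $-w_M\zeta$ to $\zeta$ by the upward moves
\[
(r_i,-r_i')\to(-r_i',r_i)\to(-r_i,r_i').
\]
If $m<n/2$, we also use $z_i\to-z_i$ in types $B,C$ and $(z_{2i},z_{2i-1})\to(-z_{2i-1},-z_{2i})$ in type $D$. So $x\le v$. Counting the positive roots that are negative on each vector gives
\[
\ell(v)-\ell(x)=\ell(w_M)-\sum_i\sgn(\zeta_i)\bigl(\theta+2\#\{j>i;\ |\zeta_j|<|\zeta_i|\}\bigr).
\]
Each pair $-r_i,r_i'$ contributes $2$. So the difference is $2k$ if $m\ge n/2$, and $2k+\theta q+\ell(w_M)$ otherwise. Accordingly $\ell(x)$ is $d_n-d_q$ or $d_n$.

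The condition $M\subset J(\k)$ can fail only in type $D$ with $m<n/2$. If $s_{2i-1}\notin J(\k)$, remove it from $M$ and exchange $-z_{2i-1}$ and $-z_{2i}$ in $\zeta$. This leaves $x$ unchanged, raises $v$, and keeps $v$ in $W_0^{J(\k)}$. This proves (a).

\subsection{The upper bound}
If $m(\mu)\le n/2$, then $e=d_n$ and Proposition \ref{universal} applies. Let $m(\mu)>n/2$ and $w\in\Adm(\mu)$. By integrality it is enough to prove that
\[
2\dim X_w(1)-\<\mu,2\rho\><2e+2 .
\]

\subsubsection{Unitary groups}
Let $\Psi(h_+,h_-)$ be the bound in Proposition \ref{boundU}. We maximize it over $0\le h_\pm\le L_\pm$ with $h_++h_-\le n$. The increments of $C_\pm$ equal $1$ below $2A_\pm$, and are at least $2$ from there on by \eqref{odd}. The increments of $\phi_n$ are at least $1$, except for the last, which is $0$.

Suppose that $h_+<2A_+$. If $h_++h_-\le n-2$, raise $h_+$ by one. Otherwise $h_->2A_-$, because $2A_++2A_-<n$. Then raise $h_+$ and lower $h_-$. Neither move decreases $\Psi$. So we may assume that $h_\pm\ge2A_\pm$. If $h_++h_-=n$, we can lower one of them and increase $\Psi$. So we may also assume that $h_++h_-<n$.

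Let $A_+\le i\le L_+/2$ and $A_-\le j\le L_-/2$ with $K=i+j\le n/2$. Applying \S\ref{sec:h}(a) at both ends of $\mu$ gives an even $\l\le\mu$ with $m(\l)=n-K$, and
\[
\Psi(2i,2j)=2\bigl(d_n-d_{n-2K}-\<\mu-\l,\rho\>\bigr)\le2e .
\]
By \eqref{odd}, $C(2i+1)=\half(C(2i)+C(2i+2))-\half$. The second difference of $\phi_n$ is $-1$. Hence
\begin{align*}
\Psi(2i+1,2j)&=\half\bigl(\Psi(2i,2j)+\Psi(2i+2,2j)\bigr)+1,\\
\Psi(2i+1,2j+1)&=\half\bigl(\Psi(2i+2,2j)+\Psi(2i,2j+2)\bigr)+1,
\end{align*}
and symmetrically for $\Psi(2i,2j+1)$. So the maximum is at most $2e+1$.

\subsubsection{Orthogonal and symplectic groups}
We use Proposition \ref{boundO}. For $h<2A$ we have $\Psi(h+1)-\Psi(h)=2(n-h-1)+\theta-\frac52$. This is positive, since $n-2A\ge1$, and $n-2A\ge2$ in type $D$. So we may assume that $h\ge2A$. For $h=2a$ and $\l$ as in \S\ref{sec:h}(a),
\[
\Psi(2a)=2\bigl(d_n-d_{n-2a}-\<\mu-\l,\rho\>\bigr)\le2e .
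\]
For $h=2a+1<n$, \eqref{odd} gives
\[
\Psi(2a+1)=\half\bigl(\Psi(2a)+\Psi(2a+2)\bigr)+\tfrac32\le2e+\tfrac32 .
\]
For $h=2a+1=n$ we have $\Psi(n)<\Psi(n-1)\le2e$. In all cases the bound of Proposition \ref{boundO} is less than $2e+2$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Remaining cases}\label{sec:open}
Theorem \ref{sandwich} gives the exact dimension whenever its two bounds agree, with no parity condition on $\mu$ and for non-basic $b$ as well. Outside that range, our exact results are limited to $b=1$, to even $\mu$ and to the groups in Theorem \ref{main}. In particular they do not include minuscule $\mu$. Evenness enters through \eqref{odd} and through the construction in Proposition \ref{lower}, while Proposition \ref{folds} holds for all $\bG$ and $w$. It would be interesting to know whether, for all groups with $\s=-w_0$, the excess can be read off from the varieties $\CB_g^J$ and their analogues for smaller spherical classes.

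\begin{thebibliography}{GHKR}

\bibitem[Br]{Br} M. Brion, \emph{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. 76 (2001).

\bibitem[BP]{BP} M. Brion and P. Polo, \emph{Large Schubert varieties}, Represent. Theory 4 (2000).

\bibitem[CCC]{CCC} N. Cantarini, G. Carnovale and M. Costantini, \emph{Spherical orbits and representations of $\mathcal U_\varepsilon(\mathfrak g)$}, Transform. Groups 10 (2005).

\bibitem[Ca]{Ca} G. Carnovale, \emph{Spherical conjugacy classes and involutions in the Weyl group}, Math. Z. 260 (2008).

\bibitem[EG]{EG} E. Ellers and N. Gordeev, \emph{Intersection of conjugacy classes with Bruhat cells in Chevalley groups}, Pacific J. Math. 214 (2004).

\bibitem[GHKR]{GHKR} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, \emph{Dimensions of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem[GH]{GH} U. G\"ortz and X. He, \emph{Dimensions of affine Deligne-Lusztig varieties in affine flag varieties}, Doc. Math. 15 (2010).

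\bibitem[GHN]{GHN} U. G\"ortz, X. He and S. Nie, \emph{Fully Hodge-Newton decomposable Shimura varieties}, Peking Math. J. 2 (2019).

\bibitem[GY]{GY} U. G\"ortz and C.-F. Yu, \emph{The supersingular locus in Siegel modular varieties with Iwahori level structure}, Math. Ann. 353 (2012).

\bibitem[Gu]{Gu} J. Guilhot, \emph{On the lowest two-sided cell in affine Weyl groups}, Represent. Theory 12 (2008).

\bibitem[Ha]{Ha} P. Hamacher, \emph{The dimension of affine Deligne-Lusztig varieties in the affine Grassmannian}, Int. Math. Res. Not. (2015).

\bibitem[HMP]{HMP} Z. Hamaker, E. Marberg and B. Pawlowski, \emph{Involution words II: braid relations and atomic structures}, J. Algebraic Combin. 45 (2017).

\bibitem[He14]{He14} X. He, \emph{Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. 179 (2014).

\bibitem[He16]{He16} X. He, \emph{Hecke algebras and $p$-adic groups}, Current Developments in Mathematics 2015, Int. Press, 2016.

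\bibitem[HL]{HL} X. He and T. Lam, \emph{Projected Richardson varieties and affine Schubert varieties}, Ann. Inst. Fourier 65 (2015).

\bibitem[HY]{HY} X. He and Q. Yu, \emph{Dimension formula of the affine Deligne-Lusztig variety $X(\mu,b)$}, arXiv:2005.09799; Math. Ann. 379 (2021).

\bibitem[KR]{KR} R. Kottwitz and M. Rapoport, \emph{Minuscule alcoves for $GL_n$ and $GSp_{2n}$}, Manuscripta Math. 102 (2000).

\bibitem[Lu85]{Lu85} G. Lusztig, \emph{Cells in affine Weyl groups}, Adv. Stud. Pure Math. 6 (1985).

\bibitem[Lu11]{Lu11} G. Lusztig, \emph{From conjugacy classes in the Weyl group to unipotent classes}, Represent. Theory 15 (2011).

\bibitem[Ra]{Ra} M. Rapoport, \emph{A guide to the reduction modulo $p$ of Shimura varieties}, Ast\'erisque 298 (2005).

\bibitem[RS]{RS} R. Richardson and T. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990).

\bibitem[Sa1]{Sa1} A. Sadhukhan, \emph{Affine Deligne-Lusztig varieties and quantum Bruhat graph}, arXiv:2110.02172.

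\bibitem[Sa2]{Sa2} A. Sadhukhan, \emph{A dimension formula of closed affine Deligne-Lusztig varieties of parahoric level}, arXiv:2406.17765.

\bibitem[Sp]{Sp} N. Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. 38 (1976).

\bibitem[Vi]{Vi} E. Viehmann, \emph{The dimension of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem[Zh]{Zh} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}

\end{document}
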